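\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Lh}{\widehat{\mathfrak{L}}}
\newcommand{\HFa}{\widehat{\operatorname{HF}}}
\newcommand{\HFKa}{\widehat{\operatorname{HFK}}}
\newcommand{\HFKm}{\operatorname{HFK}^-}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\im}{im}

\title{Negative contact surgery, bypasses and Giroux torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

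\begin{document}

\begin{abstract}
Wan and Zhou proved that for negative $r\neq-1$, contact $r$-surgeries on
Chekanov--Eliashberg twist knots with different LOSS invariants have different
contact invariants. We give a short proof that uses neither a mapping cone formula
nor any computation of a knot Floer complex. If the contact invariants agree, exact
triangles place the difference of the LOSS invariants in the image of a gluing map
with Giroux torsion, and such a map is zero. The proof applies to all Legendrian knots
in the standard $S^3$ with $\tb-\rot=2g-1$.
\end{abstract}

\maketitle

\section{Introduction}

Etnyre \cite{Et} asked whether Legendrian surgery can tell apart distinct Legendrian
knots in $(S^3,\xi_{std})$. The test case is the family of Chekanov--Eliashberg twist
knots $E_n$. For their representatives of maximal $\tb$, Bourgeois, Ekholm and
Eliashberg \cite{BEE} distinguished the surgeries by contact homology, a method that
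does not survive stabilization. The LOSS invariant $\LL$ \cite{LOSS} does survive
negative stabilization, and Ozsv\'ath and Stipsicz \cite{OSt} showed that it separates
$\lceil n/4\rceil$ representatives of $E_n$ when $n$ is odd. Wan and Zhou carried this
distinction over to the surgeries.

Write $\xi_r(L)$ for contact $r$-surgery on an oriented Legendrian knot $L$, with every
stabilization chosen negative. To compare two Legendrian knots, we fix ambient
isotopies taking them to one oriented smooth knot. By \cite{JTZ}, their LOSS invariants
then lie in a single group, as do the contact invariants $c(\xi_r(L))$ for each $r$.
Everything below holds for any choice of these isotopies.

\begin{theorem}[{\cite[Theorem 1.1]{WZ}}]\label{thm:twist}
Let $n>3$ be odd, and let $L_1,L_2\subset(S^3,\xi_{std})$ be Legendrian representatives
of $E_n$ with $\tb=1$, $\rot=0$ and $\LL(L_1)\neq\LL(L_2)$. Then
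$c(\xi_r(L_1))\neq c(\xi_r(L_2))$ for every negative rational number $r\neq-1$.
\end{theorem}

The proof in \cite{WZ} settles $r=-2$ by computing the knot Floer complex of a dual knot
with the Hedden--Levine filtered mapping cone. It reaches the other coefficients in
three further steps, two of which rest on naturality under positive contact surgery.
Li, Wan and Zhou \cite[Theorem 1.6]{LWZ} later treated Legendrian surgery on all knots
with $\tb-\rot=2g-1$ and $\tb\neq1$, in any contact structure on $S^3$. They extend the
LOSS invariant to rationally null-homologous dual knots and prove an injectivity
statement, again with the filtered mapping cone.

We work instead with the sutured Floer homology of the knot exterior, where every
rational $r$ can be handled directly. Since $E_n$ has genus one,
Theorem \ref{thm:twist} is a special case of the following.

\begin{theorem}\label{thm:main}
Let $L_1,L_2\subset(S^3,\xi_{std})$ be Legendrian representatives of an oriented knot of
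genus $g\geq1$, both with $\tb=t$ and $\tb-\rot=2g-1$. If $\LL(L_1)\neq\LL(L_2)$, then
$c(\xi_r(L_1))\neq c(\xi_r(L_2))$ for every negative rational number $r\neq-t$.
\end{theorem}

For integer $r$ this statement is contained in \cite{LWZ}; our contribution is the
proof. Attaching a layer $T^2\times I$ to the exterior rotates the sutures and induces a
map on Floer homology. If the two contact invariants agree, the surgery triangle shows
that the difference of the LOSS invariants is the image of a rotation through more than
$\pi$. The bypass triangle then extends this rotation backwards until it exceeds $2\pi$.
At that point the layer has Giroux torsion, so the difference is zero.

Several of the ideas are borrowed. Proposition \ref{prop:fill}, and its proof by
reduction to a solid torus, are the Heegaard Floer version of an argument of Li and Ye
\cite{LY1} in instanton homology. The half-turn maps $\Delta_\pm$ also appear in their
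work \cite{LY2}. Golla \cite{Go} and Min--Varvarezos \cite{MV} used gluing maps on knot
exteriors to study contact surgery. We use no result of \cite{WZ} or \cite{LWZ}.

\subsection*{Organization}
Section \ref{sec:prelim} recalls the sutured Floer theory that we quote, and
Section \ref{sec:surgery} expresses contact surgery in those terms.
Section \ref{sec:vanish} contains the Giroux torsion argument.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Sutured Floer homology preliminaries}\label{sec:prelim}

All groups have coefficients in $\F=\Z/2\Z$.

\subsection{Gluing maps and surgery maps}
A contact structure $\xi$ on $M$ with convex boundary and dividing set $\Gamma$ has a
class $\EH(\xi)\in\SFH(-M,-\Gamma)$. For the complement of a Darboux ball in a closed
manifold, this is the contact invariant $c(\xi)$ \cite{HKM1}. We use two standard
packages of results.

\begin{enumerate}
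\item[(G)] Attaching a contact manifold $Z$ with convex boundary to $(M,\Gamma)$, with
result $(M',\Gamma')$, induces a gluing map $\SFH(-M,-\Gamma)\to\SFH(-M',-\Gamma')$
\cite{HKM2,JZ}. These maps preserve $\EH$ and respect composition. An invariant collar
induces the identity, a contact $1$-handle induces an isomorphism, and adding a disjoint
component $N$ induces $x\mapsto x\otimes\EH(N)$. We use the construction of \cite{JZ},
which allows components of $Z$ that miss $\partial M'$.

\item[(S)] If $M_{-1}$ and $M_0$ are the surgeries on a framed knot in the interior of
$M$, the surgery cobordisms give an exact sequence \cite{GW}
\[
\SFH(-M_{-1},-\Gamma)\longrightarrow\SFH(-M,-\Gamma)\longrightarrow\SFH(-M_0,-\Gamma).
\]
Its maps commute with gluing maps \cite{Ju}. When the $0$-surgery is a contact
$(+1)$-surgery, the second map preserves $\EH$ \cite[Proposition 4.4]{HKM1}.
\end{enumerate}

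\subsection{Rotating the sutures}
From now on $M$ is the exterior of an oriented knot $K\subset S^3$ of genus $g$. Give
$H_1(\partial M)$ the meridian--longitude coordinates $(p,q)$, and put $\mu=(1,0)$ and
$\lambda_k=(k,1)$. For a primitive class $v$, let $\Gamma_v=\Gamma_{-v}$ be a pair of
sutures parallel to $v$, and let $V(v)=\SFH(-M,-\Gamma_v)$.

Suppose $u,v$ are primitive and $\det(u,v)>0$. Take the $T^2$-invariant contact
structure on $T^2\times I$ whose oriented characteristic foliations turn
counterclockwise from $u$ to $v$, through an angle less than $\pi$. Perturb the boundary
to be convex with dividing sets $\Gamma_u$ and $\Gamma_v$, and call the result $X(u,v)$.
It is well defined up to isotopy, and when $\det(u,v)=1$ the layers $X(u,v)$ and
$X(-u,-v)$ are the two basic slices, that is, the two bypass layers \cite{Ho}. We orient
the foliations so that negative stabilization of a Legendrian knot adds
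$X(\lambda_{k+1},\lambda_k)$ to its exterior. Let
\[
\psi(u,v)\colon V(u)\longrightarrow V(v)
\]
be the gluing map of $X(u,v)$, and let $\psi(v,v)$ be the identity. These maps have the
following properties.

\begin{enumerate}
\item[(R1)] \emph{If the total angle is less than $\pi$, then
$\psi(v,w)\psi(u,v)=\psi(u,w)$.} This follows from (G).

\item[(R2)] \emph{If $\det(u,v)=1$, then $\ker\psi(v,v-u)=\im\psi(-u,-v)$.} This is
Honda's bypass exact triangle \cite[Section 6]{EVZ}. The signs are forced, because
consecutive bypasses in a triangle form an overtwisted layer.

\item[(R3)] \emph{A composite $\psi(v_{j-1},v_j)\cdots\psi(v_0,v_1)$ of total angle
greater than $2\pi$ is zero.} Indeed, its layer has Giroux torsion, so it contains a
layer $N$ with convex boundary and $\EH(N)=0$ \cite[proof of Theorem 1]{GHV}; see also
\cite{Ma}. By (G) the composite factors through $x\mapsto x\otimes\EH(N)$.
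\end{enumerate}

Suppressing $k$, we write
\[
\delta_-=\psi(\mu,\lambda_k),\qquad
\sigma_-=\psi(\lambda_{k+1},\lambda_k),\qquad
\phi_-=\psi(\lambda_k,-\mu),
\]
and define $\delta_+,\sigma_+,\phi_+$ by negating both vectors. The \emph{half-turns} are
$\Delta_\pm=\phi_\pm\delta_\pm\colon V(\mu)\to V(\mu)$. By (R1) we have
$\sigma_\pm\delta_\pm=\delta_\pm$ and $\phi_\pm\sigma_\pm=\phi_\pm$, and
$\Delta_-=\psi(v,-\mu)\psi(\mu,v)$ for every $v$ with $q>0$. By (R2), the sequences
\begin{equation}\label{eq:bypass}
V(\lambda_{k+1})\xrightarrow{\ \sigma_\mp\ }V(\lambda_k)\xrightarrow{\ \phi_\pm\ }
V(\mu)\xrightarrow{\ \delta_\pm\ }V(\lambda_{k+1})\xrightarrow{\ \sigma_\mp\ }V(\lambda_k)
\end{equation}
are exact.

Evaluating relative $\operatorname{Spin}^c$ structures on a Seifert surface grades
$V(\mu)$ and $V(\lambda_k)$; see \cite{EVZ}. The class $\EH(L)\in V(\lambda_{\tb(L)})$ of
the exterior of a Legendrian knot $L$ has grading $-\frac12\rot(L)$. A gluing map shifts
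the grading by half the relative Euler number of its layer, and for $X(u,v)$ this shift
is $\frac12(p_u-p_v)$, where $p_u,p_v$ are the first coordinates. Thus
\begin{equation}\label{eq:deg}
\deg\sigma_\pm=\mp\tfrac12,\qquad
\deg\big(\delta_\pm\colon V(\mu)\to V(\lambda_{k+1})\big)=\pm\tfrac k2,\qquad
\deg\Delta_\pm=\mp1.
\end{equation}

\subsection{Knot Floer homology and the LOSS invariant}\label{subsec:hfk}
The graded group $V(\mu)$ is $\HFKa(-S^3,K)$ with its Alexander grading. Let $\Lh(L)$ be
the image in this group of $\LL(L)\in\HFKm(-S^3,K)$ under setting $U=0$.

\begin{theorem}[{\cite{SV}, \cite[Theorems 1.1 and 1.3]{EVZ}}]\label{thm:evz}
We have $\phi_-(\EH(L))=\Lh(L)$. The maps $\sigma_+$ and $\sigma_-$ commute, and the
direct limit of the groups $V(\lambda_k)$ along $\sigma_-$, with $U$ acting by
$\sigma_+$, is isomorphic to $\HFKm(-S^3,K)$. Under this isomorphism $\phi_-$ is the map
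that sets $U=0$.
\end{theorem}

Reversing the orientation of $K$ exchanges the subscripts $+$ and $-$ and negates the
grading of $V(\mu)$. It does not change the isomorphism type of the graded module
$\HFKm$ \cite{OSz}.

Since $\HFKa$ is supported in gradings $[-g,g]$, setting $U=0$ is an isomorphism in
grading $g$, and the part of $\HFKm(-S^3,K)$ in grading $-g$ is $\HFa(-S^3)=\F$. Finally,
for $L\subset(S^3,\xi_{std})$ the class $\LL(L)$ is not $U$-torsion \cite{LOSS}, and its
grading is $\frac12(\tb(L)-\rot(L)+1)$ \cite[Theorem 1.6]{OSt}.

\section{Contact surgery}\label{sec:surgery}

\subsection{Negative surgery as a layer and a filling}
By the algorithm of Ding, Geiges and Stipsicz \cite{DGS}, contact $r$-surgery with $r<0$
is a sequence of Legendrian surgeries. The first is on $L$, and each later one is on a
push-off of the previous knot, after a number of stabilizations that depends only on
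$r$. There is just one surgery exactly when $r\in\Z$.

\begin{lemma}\label{lem:dgs}
Let $L$ have $\tb(L)=t$, and let $r<0$. There are classes $v,m$, depending only on $t$
and $r$, which lie in the cone spanned by $\lambda_t$ and $-\mu$ and satisfy
$\det(v,m)=1$, such that $\xi_r(L)$ is obtained from the exterior of $L$ by attaching
$X(\lambda_t,v)$ and then the tight solid torus with meridian $v+m$. If $r\in\Z$, then
$(v,m)=(\lambda_{t+r+1},-\mu)$. Otherwise both $v$ and $m$ have $q>0$.
\end{lemma}

\begin{proof}
At each stage of the algorithm, record the oriented contact longitude $v$ of the current
knot and its meridian $m$, signed so that $\det(v,m)=1$. We start at $(\lambda_t,-\mu)$.
A negative stabilization adds $X(v,v+m)$ to the exterior and replaces $v$ by $v+m$. A
Legendrian surgery leaves the exterior unchanged and replaces $m$ by $v+m$, and the
push-off is then Legendrian isotopic to the core of the new solid torus. Stop just
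before the last surgery.
\end{proof}

\subsection{The kernel of the filling map}

\begin{proposition}\label{prop:fill}
Suppose $\det(u,v)=1$, and let $Y$ be the Dehn filling of $M$ along $v-u$. There is a
linear map $F\colon V(v)\to\HFa(-Y)$ with the following properties.
\begin{enumerate}
\item If $\xi$ is a contact structure on $(M,\Gamma_v)$ and $\bar\xi$ is its extension by
the tight solid torus, then $F(\EH(\xi))=c(\bar\xi)$.
\item $\ker F=\im\big(\psi(u,v)+\psi(-u,-v)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\subset\partial M$ be a curve in the class $v-u$ that meets $\Gamma_v$ twice.
Push it into an invariant collar as a Legendrian curve $\gamma'$, framed by
$\partial M$. Then $0$-surgery on $\gamma'$ is contact $(+1)$-surgery, and it has the
same effect as attaching a contact $2$-handle along $\gamma$ and then a contact
$1$-handle \cite[Section 4.2.3]{BS}. The $2$-handle produces the complement of a Darboux
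ball in $(Y,\bar\xi)$. On the other hand, $(-1)$-surgery on $\gamma'$ twists the sutures
along $\gamma$ and produces $(M,\Gamma_u)$. So (S) gives an exact sequence
\[
V(u)\xrightarrow{\ f\ }V(v)\xrightarrow{\ F\ }\HFa(-Y)
\]
in which $F$ satisfies (1). It remains to show that $f=\psi(u,v)+\psi(-u,-v)$.

First take the exterior $T$ of the unknot, with $(u,v)=(\lambda_{-1},\lambda_{-2})$. Here
$V(u)=\F$ is generated by the class $e$ of the Legendrian unknot with $\tb=-1$. The
classes $\sigma_\pm e$ of its two stabilizations have different gradings, and $F$ takes
both to $c(\xi_{std})\neq0$. Their sum is therefore a nonzero element of
$\ker F=\im f$, so $f(e)=\sigma_+e+\sigma_-e$.

In general, cut off from an invariant collar of $(M,\Gamma_u)$ a solid torus with core
$\gamma'$ that meets $\partial M$ in an annular neighborhood of $\gamma$. We may take it
to be a standard neighborhood of $\gamma'$. It is then a copy of
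$(T,\Gamma_{\lambda_{-1}})$ in which $\gamma$ is the meridian of the unknot, and what
remains is a copy of $(M,\Gamma_u)$. The surgery is supported in $T$, and the two
bypasses from $\Gamma_u$ to $\Gamma_v$ are attached in the neighborhood of $\gamma$,
where they agree with the two bypasses of the model. Let $G$ denote the gluing maps that
reattach $T$, with either set of sutures. By (G) and (S) they commute with the bypass
maps and with $f$. Also $G(y\otimes e)=y$ for $y\in V(u)$, since in this case we are
restoring an invariant collar. Hence
\[
f(y)=G(y\otimes f(e))=G(y\otimes\sigma_+e)+G(y\otimes\sigma_-e)
=\psi(u,v)y+\psi(-u,-v)y.\qedhere
\]
\end{proof}

\section{A vanishing lemma}\label{sec:vanish}

\begin{lemma}\label{lem:vanish}
Suppose $g\geq1$ and $K$ has a Legendrian representative $L\subset(S^3,\xi_{std})$ with
$\tb-\rot=2g-1$. Then for every $k$ and every $w\in V(\lambda_k)$, the component of
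$\Delta_-\phi_+w$ in grading $g$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:deg} we may assume that $w$ is homogeneous and that $\phi_+w$ is nonzero of
grading $g-1$. Apply Theorem \ref{thm:evz} to $-K$. The limit along $\sigma_+$ is
$H=\HFKm(-S^3,-K)$, with $U$ acting by $\sigma_-$, and $w$ defines a class $[w]\in H$ of
grading $1-g$.

The module $H$ is isomorphic to $\HFKm(-S^3,K)$, where $\LL(L)$ is a non-torsion element
of grading $g$. So the one-dimensional part of $H$ in grading $-g$ lies in
$U^{2g}H\subset U^2H$. Thus $U[w]\in U^2H$, that is, $[w]\in UH+\ker U$. Replacing $w$ by
$\sigma_+^jw$ for large $j$, which does not change $\phi_+w$, we obtain
\[
w=\sigma_-w'+w''\qquad\text{with}\qquad\sigma_-w''=0.
\]
By \eqref{eq:bypass} we have $\phi_+\sigma_-=0$ and $w''=\delta_+a$ for some
$a\in V(\mu)$. Hence $\phi_+w=\Delta_+a$, and by \eqref{eq:deg} we may replace $a$ by its
component in grading $g$. Setting $U=0$ is onto in that grading, so
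Theorem \ref{thm:evz} gives $a=\phi_-b$ for some $b$. Now
\[
\Delta_-\phi_+w=\Delta_-\Delta_+\phi_-b.
\]
The composite on the right rotates from some $\lambda_i$ to $-\mu$, on to $\mu$, and on
to $-\mu$ again. Its total angle exceeds $2\pi$, so it vanishes by (R3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $c(\xi_r(L_1))=c(\xi_r(L_2))$. The class
\[
z=\Lh(L_1)+\Lh(L_2)\in V(\mu)
\]
has grading $g$, where setting $U=0$ is injective. So it suffices to show that $z=0$.

Take $v$ and $m$ from Lemma \ref{lem:dgs}, and put
\[
x=\psi(\lambda_t,v)\big(\EH(L_1)+\EH(L_2)\big)\in V(v).
\]
Apply Proposition \ref{prop:fill} with $u=-m$. By part (1) and Lemma \ref{lem:dgs} we have
$F(x)=0$, so by part (2) there is $y\in V(m)$ with
\begin{equation}\label{eq:x}
x=\psi(-m,v)y+\psi(m,-v)y.
\end{equation}
The map $\psi(v,-\mu)$ takes $x$ to $z$, by (R1) and Theorem \ref{thm:evz}. It factors
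through $\psi(v,v+m)$, so by (R2) it kills the second term of \eqref{eq:x}. Therefore
\begin{equation}\label{eq:z}
z=\psi(v,-\mu)\,\psi(-m,v)\,y.
\end{equation}

\subsection{Case $r\notin\Z$}
Here $-m$ has $q<0$ and $v$ has $q>0$. The rotation from $-m$ to $v$ thus passes through
$-\lambda_k$, for $k$ sufficiently negative, and then through $\mu$. By (R1), equation
\eqref{eq:z} reads $z=\Delta_-\phi_+w$ with $w=\psi(-m,-\lambda_k)y$.
Lemma \ref{lem:vanish} gives $z=0$.

\subsection{Case $r\in\Z$}
Put $s=t+r$, which is nonzero by hypothesis. Here $(v,m)=(\lambda_{s+1},-\mu)$, so
\eqref{eq:x} and \eqref{eq:z} read
\[
x=\delta_-y+\delta_+y,\qquad z=\Delta_-y.
\]
Write $y_i$ for the component of $y$ in grading $i$, so that $z=\Delta_-y_{g-1}$. By
\eqref{eq:deg}, the maps $\delta_\pm$ have degree $\pm\frac s2$, and $x$ is homogeneous of
grading
\[
\tfrac12(2g-1-t)+\tfrac12(t-s-1)=g-1-\tfrac s2.
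\]
As $s\neq0$, the component of $x$ in grading $g-1+\frac s2$ vanishes:
\[
\delta_+y_{g-1}+\delta_-y_{g-1+s}=0.
\]
Apply $\sigma_+$. Since $\sigma_+\delta_-=0$ and $\sigma_+\delta_+=\delta_+$, we get
$\delta_+y_{g-1}=0$ in $V(\lambda_s)$. By \eqref{eq:bypass}, $y_{g-1}=\phi_+w$ for some
$w\in V(\lambda_{s-1})$. Once more $z=\Delta_-\phi_+w$, and Lemma \ref{lem:vanish} gives
$z=0$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:twist}.\qed

\begin{remark}
The hypothesis $r\neq-t$ is used only to give $\delta_+$ and $\delta_-$ different degrees.
It cannot be dropped, since Lisca and Stipsicz \cite{LS} showed that the Legendrian
surgeries on the knots of Theorem \ref{thm:twist} have equal contact invariants.
\end{remark}

\begin{thebibliography}{HKM2}

\bibitem[BS]{BS} J. A. Baldwin and S. Sivek,
\emph{A contact invariant in sutured monopole homology},
Forum Math. Sigma \textbf{4} (2016), e12.

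\bibitem[BEE]{BEE} F. Bourgeois, T. Ekholm and Y. Eliashberg,
\emph{Effect of Legendrian surgery},
Geom. Topol. \textbf{16} (2012), 301--389.

\bibitem[DGS]{DGS} F. Ding, H. Geiges and A. I. Stipsicz,
\emph{Surgery diagrams for contact 3-manifolds},
Turkish J. Math. \textbf{28} (2004), 41--74.

\bibitem[Et]{Et} J. B. Etnyre,
\emph{On contact surgery},
Proc. Amer. Math. Soc. \textbf{136} (2008), 3355--3362.

\bibitem[EVZ]{EVZ} J. B. Etnyre, D. S. Vela-Vick and R. Zarev,
\emph{Sutured Floer homology and invariants of Legendrian and transverse knots},
Geom. Topol. \textbf{21} (2017), 1469--1582.

\bibitem[GHV]{GHV} P. Ghiggini, K. Honda and J. Van Horn-Morris,
\emph{The vanishing of the contact invariant in the presence of torsion},
arXiv:0706.1602.

\bibitem[Go]{Go} M. Golla,
\emph{Ozsv\'ath--Szab\'o invariants of contact surgeries},
Geom. Topol. \textbf{19} (2015), 171--235.

\bibitem[GW]{GW} J. E. Grigsby and S. M. Wehrli,
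\emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology},
Adv. Math. \textbf{223} (2010), 2114--2165.

\bibitem[Ho]{Ho} K. Honda,
\emph{On the classification of tight contact structures I},
Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[HKM1]{HKM1} K. Honda, W. H. Kazez and G. Mati\'c,
\emph{The contact invariant in sutured Floer homology},
Invent. Math. \textbf{176} (2009), 637--676.

\bibitem[HKM2]{HKM2} K. Honda, W. H. Kazez and G. Mati\'c,
\emph{Contact structures, sutured Floer homology and TQFT},
arXiv:0807.2431.

\bibitem[Ju]{Ju} A. Juh\'asz,
\emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology},
Adv. Math. \textbf{299} (2016), 940--1038.

\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston and I. Zemke,
\emph{Naturality and mapping class groups in Heegaard Floer homology},
Mem. Amer. Math. Soc. \textbf{273} (2021).

\bibitem[JZ]{JZ} A. Juh\'asz and I. Zemke,
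\emph{Contact handles, duality, and sutured Floer homology},
Geom. Topol. \textbf{24} (2020), 179--307.

\bibitem[LWZ]{LWZ} Z. Li, S. Wan and H. Zhou,
\emph{Surgeries on knots and tight contact structures},
arXiv:2510.05294.

\bibitem[LY1]{LY1} Z. Li and F. Ye,
\emph{Knot surgery formulae for instanton Floer homology I: the main theorem},
arXiv:2206.10077.

\bibitem[LY2]{LY2} Z. Li and F. Ye,
\emph{Knot surgery formulae for instanton Floer homology II: applications},
arXiv:2209.11018.

\bibitem[LOSS]{LOSS} P. Lisca, P. Ozsv\'ath, A. I. Stipsicz and Z. Szab\'o,
\emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds},
J. Eur. Math. Soc. \textbf{11} (2009), 1307--1363.

\bibitem[LS]{LS} P. Lisca and A. I. Stipsicz,
\emph{Notes on the contact Ozsv\'ath--Szab\'o invariants},
Pacific J. Math. \textbf{228} (2006), 277--295.

\bibitem[Ma]{Ma} P. Massot,
\emph{Infinitely many universally tight torsion free contact structures with vanishing
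Ozsv\'ath--Szab\'o contact invariants},
Math. Ann. \textbf{353} (2012), 1351--1376.

\bibitem[MV]{MV} H. Min and K. Varvarezos,
\emph{On contact invariants in bordered Floer homology},
arXiv:2410.05511.

\bibitem[OSt]{OSt} P. Ozsv\'ath and A. I. Stipsicz,
\emph{Contact surgeries and the transverse invariant in knot Floer homology},
J. Inst. Math. Jussieu \textbf{9} (2010), 601--632.

\bibitem[OSz]{OSz} P. Ozsv\'ath and Z. Szab\'o,
\emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[SV]{SV} A. I. Stipsicz and V. V\'ertesi,
\emph{On invariants for Legendrian knots},
Pacific J. Math. \textbf{239} (2009), 157--177.

\bibitem[WZ]{WZ} S. Wan and H. Zhou,
\emph{Negative contact surgery on Legendrian non-simple knots},
arXiv:2405.00855.

\end{thebibliography}
\end{document}
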